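\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{Proposition}[lemma]{Proposition}
\newtheorem{Corollary}[lemma]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{Definition}[lemma]{Definition}
\newtheorem{Remark}[lemma]{Remark}
\newtheorem{Example}[lemma]{Example}

\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PrL}{\mathsf{Pr}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Comod}{\mathsf{Comod}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Cech}{\check{\mathrm{C}}}
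\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Triv}{Triv}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}

\title{Global Noncommutative Lie Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18N70; Secondary 16T15, 55P43, 14A22.}
\keywords{Cogroups, ring spectra, non-conilpotent coalgebras, corings, Koszul duality, descent.}

\begin{document}

\begin{abstract}
Cogroups in associative algebras are the affine group schemes of noncommutative geometry. We classify them in the homotopical setting, without any connectivity, completeness or finiteness hypothesis. For dg algebras, for ring spectra, and for algebras in any stable presentably monoidal $\infty$-category, cogroups are equivalent to arbitrary coaugmented coalgebras. This equivalence sends the suspension of an augmented algebra to its Bar construction. More generally, cogroupoids are equivalent to pointed corings. The proof rests on an exactness property of stable presentable $\infty$-categories: all their cogroupoids are effective, and \v{C}ech descent holds exactly along the comonadic functors. We deduce that the \v{C}ech conerve of a morphism of ring spectra always computes its nilpotent completion.
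\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\textbf{Global picture.} An affine group scheme is a cogroup in commutative algebras. If one replaces commutative algebras by associative ones, tensor products become free products, and examples become scarce. The additive group $A\mapsto (A,+)$ and the groups $A \mapsto \GL_n(A)$ survive, but the determinant does not. The problem of describing all cogroups in associative algebras is an old one. Following Kan's theorem for groups \cite{Kan}, Berstein showed in \cite{Berstein} that a \emph{connected graded} cogroup over a field is the tensor algebra on a coalgebra. Fresse proved a freeness theorem for connected or complete cogroups over any operad in \cite{Fresse}. The general question for rings is studied by Bergman and Hausknecht in \cite{BH}, who settle the case of abelian cogroups.

\medskip

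This article is about the homotopy coherent form of the problem. There, cogroups are abundant: the suspension $\Sigma A=\one\sqcup_A\one$ of any augmented algebra is one. To classify cogroups is thus to find the Eckmann--Hilton dual of the recognition principle for loop spaces. For topological spaces, this dual principle was studied by Hopkins \cite{Hopkins} and by Klein, Schw\"anzl and Vogt \cite{KSV}, under connectivity assumptions. For algebras, the closest results come from Koszul duality. The Bar construction is an equivalence between suitably nilpotent, connected or complete algebras and conilpotent coalgebras, see \cite{FG,CH,Heuts}, and Lurie classified \emph{formal} noncommutative moduli problems over a field in \cite{DAGX}. These theorems only see the formal neighborhood of the identity of a group. For instance, they do not distinguish $\GL_1$ from its formal completion.

\medskip

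The Bar--Cobar adjunction between all augmented algebras and all coalgebras is not an equivalence. Non-conilpotent coalgebras have been given Koszul duals by changing the notion of algebra \cite{LGL} or the weak equivalences \cite{BL}; see \cite{PRY} for a comparison of several forms of the duality. We keep the usual algebras and the usual homotopy theory, and we show that arbitrary coalgebras are exactly the cogroups.

\medskip

\textbf{Main results.} Let $\V$ be a stable presentably monoidal $\infty$-category, such as spectra or the derived category of a commutative ring. Algebras and coalgebras in $\V$ are always homotopy coherent. For a coaugmented coalgebra $C$ and an algebra $A$, let $\GL_C(A)$ be the space of unit-preserving maps $C\to A$ which are invertible for the convolution product.

\begin{theoremintro}[Theorems \ref{thm:cogroups} and \ref{thm:sweedler}]\label{A}
The $\infty$-category of cogroups in $\Alg(\V)$ is equivalent to the $\infty$-category of all coaugmented coalgebras in $\V$. The cogroup which corresponds to $C$ corepresents $\GL_C$. Under this equivalence, the suspension of an augmented algebra is its Bar construction.
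\end{theoremintro}

The reduced part of $C$ is the cotangent space of the group at the identity. So Lie's second and third theorems hold globally: a noncommutative affine group, and a morphism between two such groups, is the same thing as its infinitesimal data. In particular, there are neither non-trivial \'etale groups nor isogenies. This is special to associative algebras, and it fails for $\mathbb{E}_n$-algebras as soon as $n\geq 2$, see Remark \ref{rem:En}.

\medskip

The same holds for groupoids. Kontsevich and Rosenberg proposed in \cite{KR} to present noncommutative spaces by corings. One could instead present them by affine groupoids, as one does for algebraic stacks. The two presentations turn out to be equivalent.

\begin{theoremintro}[Theorem \ref{thm:cogroupoids}]\label{B}
Let $B$ be an algebra in $\V$. Cogroupoids $R^\bullet$ in $\Alg(\V)$ with $R^0=B$ are equivalent to pointed $B$-corings $C$. The representations of the groupoid are the comodules over the coring: $\Tot \Mod_{R^\bullet}\simeq \Comod_C$.
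\end{theoremintro}

Both theorems follow from a statement in which no algebra appears. Let $\PrL$ be the $\infty$-category of stable presentable $\infty$-categories and colimit-preserving functors.

\begin{theoremintro}[Theorem \ref{thm:effective}]\label{C}
Every cogroupoid in $\PrL$ is the \v{C}ech conerve of the functor out of its limit. A functor $\N\to\D$ in $\PrL$ exhibits $\N$ as the limit of its \v{C}ech conerve if and only if it is comonadic.
\end{theoremintro}

Notice that there is no Beck--Chevalley hypothesis, as there is in the descent theorem of \cite[Section 4.7.5]{HA}. Such a hypothesis fails for free products. The second assertion has a $2$-categorical precedent in \cite{Nunes}, where the conerve is replaced by a \emph{lax} cokernel diagram. As far as we know, Theorems \ref{A}, \ref{B} and \ref{C} are new, already for dg algebras over a field in the case of the first two.

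\medskip

The proof has two steps. We first construct the regular representation of a groupoid, in the way one constructs the cotangent complex of a stack from an atlas. Its fiber at the identity is the coalgebra we are looking for. We then show that a morphism of groupoids which is an infinitesimal equivalence is an equivalence. This step is a categorical form of Whitehead's lemma on elementary matrices.

\medskip

We end with some applications. For any morphism $A\to B$ of algebras, the cosimplicial objects $B\sqcup_A\cdots\sqcup_A B$ and $B\otimes_A\cdots\otimes_A B$ have the same limit. The same method also shows that all groupoids of small idempotent complete stable $\infty$-categories are effective.

\subsection*{Layout}
Section 1 collects the results that we quote. In Section 2, we construct the regular representation, and in Section 3, we prove the rigidity theorem. They are combined in Section 4 to prove Theorem \ref{C}. In Section 5, we deduce Theorems \ref{A} and \ref{B}. Section 6 contains the applications.

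\subsection*{Conventions}
From now on, ``category'' means $\infty$-category. We enlarge the universe when we consider functors on large categories. Mapping spaces are denoted by $\Map$, and mapping spectra by $\map$. We fix a stable presentably monoidal category $(\V,\otimes,\one)$, not necessarily symmetric. We write $\Alg$ for its category of unital associative algebras and $\Mod_A$ for left $A$-modules. The vertices of $[n]$ are the maps $v_i\colon[0]\to[n]$, and $\sigma_n\colon[n]\to[0]$ is the projection. We abbreviate $\sigma_1$ to $\sigma$.

\section{Recollections on cogroupoids, algebras and corings}

In this section, we fix the definitions and we state the results from the literature that the proofs use.

\subsection{Cogroupoids}

\begin{Definition}[Groupoid, cogroupoid]
A simplicial object $G_\bullet$ is a \emph{groupoid} if, whenever $[n]=S\cup S'$ with $S\cap S'=\{i\}$, it exhibits $G_n$ as the pullback $G_S\times_{G_{\{i\}}}G_{S'}$. A \emph{cogroupoid} is a groupoid in the opposite category. A \emph{cogroup} is a cogroupoid $R^\bullet$ such that $R^0$ is initial. Its underlying object is $R^1$.
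\end{Definition}

The \emph{\v{C}ech conerve} of $f\colon Y\to X$ is the cogroupoid $\Cech^n(f)=X\sqcup_Y\cdots\sqcup_YX$, with $n+1$ factors. In a category with pushouts and totalizations, the functor $\Cech$ from objects over $X$ to cogroupoids with $R^0=X$ is left adjoint to $\Tot$. A cogroupoid is \emph{effective} if the counit of this adjunction is an equivalence on it. Effective groupoids are defined dually. Every groupoid in spaces, hence in any category of space-valued functors, is effective \cite[Section 6.1]{HTT}.

\subsection{Presentable categories}
Limits in $\PrL$ are computed on underlying categories. The colimit of a diagram in $\PrL$ is the limit of the diagram of right adjoints \cite[Section 5.5.3]{HTT}. In particular, a cogroupoid in $\PrL$ is a groupoid of stable categories under the right adjoints.

\begin{theorem}[{\cite[4.7.3.5 and 4.7.3.16]{HA}, dual form}]\label{thm:BB}
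A left adjoint $\omega\colon\N\to\D$ is comonadic if and only if it is conservative and every $\omega$-split cosimplicial object has a limit which is preserved by $\omega$. Let $u\colon\N\to\N'$ be a functor over $\D$ between two comonadic functors, with right adjoints $\rho$ and $\rho'$. If the canonical map $u\rho\to\rho'$ is an equivalence, then so is $u$.
\end{theorem}

Let $\PrL_\V$ be the category of right $\V$-modules in $\PrL$, and let $\PrL_\V^*$ be the category of such modules under $\V$. The forgetful functor $\PrL_\V^*\to\PrL$ is conservative, and it preserves limits and pushouts. We call a morphism of $\PrL_\V$ \emph{adjointable} if its right adjoint preserves colimits and commutes with $-\otimes v$ for all $v$ in $\V$. Extension of scalars along a morphism of algebras is adjointable.

\begin{theorem}[{\cite[4.8.5.8 and 4.8.5.11]{HA}}]\label{thm:morita}
The functor $\Alg\to\PrL_\V^*$ which sends $A$ to $(\Mod_A,A)$ is fully faithful. It has a right adjoint, given by the endomorphism algebra of the distinguished object. Its essential image consists of the adjointable morphisms $\V\to\N$ whose right adjoint is conservative.
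\end{theorem}

\subsection{Corings}
Colimit-preserving $\V$-linear functors $\Mod_B\to\Mod_A$ are equivalent to $A$-$B$-bimodules \cite[4.8.4.1]{HA}. So a comonad on $\Mod_B$ in $\PrL_\V$ is a \emph{$B$-coring}, that is, a coalgebra $C$ in $B$-bimodules. We write $\Comod_C$ for its left comodules in $\Mod_B$. The following is the formal theory of comonads \cite{Street} in the $(\infty,2)$-category $\PrL_\V$; see \cite[Sections 4.7.1 and 4.7.3]{HA} and \cite{Heine}.

\begin{theorem}\label{thm:formal}
The functor $C\mapsto\Comod_C$ from $B$-corings to $(\PrL_\V)_{/\Mod_B}$ is fully faithful. Its essential image consists of the adjointable comonadic functors. If $\omega\colon\N\to\Mod_B$ is adjointable with right adjoint $\rho$, then lifts of $\omega$ to $\Comod_C$ are equivalent to morphisms of corings $\omega\rho\to C$.
\end{theorem}

\begin{Definition}[Pointed coring]
The \emph{Sweedler coring} of a morphism of algebras $A\to B$ is the comonad $B\otimes_AB$ of the extension of scalars. A \emph{pointed $B$-coring} is a $B$-coring with a morphism from $B\otimes B$.
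\end{Definition}

A pointed $\one$-coring is a coaugmented coalgebra. We then write $C=\one\oplus\overline{C}$, where $\overline{C}$ is the fiber of the counit. The Sweedler coring $\one\otimes_A\one$ of an augmentation is the \emph{Bar construction} $\mathrm{B}A$.

\section{Cosimplicial modules and the regular representation}

In this section, we show that the trivial representation of a groupoid has a best approximation by a descent datum, and we compute the error term.

\medskip

Let $\PP\to\mathcal{B}$ be a cocartesian fibration with stable fibers $\PP_b$ and exact transition functors $f_!$. We write its objects as pairs $(b,M)$. We fix a cosimplicial object $b^\bullet$ of $\mathcal{B}$.

\begin{Definition}[Cosimplicial module]
A \emph{cosimplicial module} $M$ is a lift $(b^\bullet,M^\bullet)$ of $b^\bullet$ to $\PP$. It has structure maps $\alpha_!M^n\to M^m$ for $\alpha\colon[n]\to[m]$.
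\begin{enumerate}
\item It is \emph{cartesian} if all its structure maps are equivalences.
\item It is \emph{induced} if the map $\bigoplus_{i=0}^n v_{i!}M^0\to M^n$ is an equivalence for all $n$.
\end{enumerate}
\end{Definition}

Cosimplicial modules form a stable category, in which finite limits and colimits are computed levelwise. Both classes are closed under these operations.

\begin{lemma}[Orthogonality]\label{lem:orth}
If $W$ is cartesian and $F$ is induced, then $\map(W,F)\simeq0$.
\end{lemma}

\begin{proof}
Since $W$ is cartesian, $\map(W,F)$ is the totalization of $[n]\mapsto\map(W^n,F^n)$. The $t$-th homotopy group of this cosimplicial spectrum is
\[
[n]\longmapsto\bigoplus_{i=0}^n\pi_t\map(W^n,v_{i!}F^0)~,
\]
and $\alpha$ sends the summand $i$ to the summand $\alpha(i)$. Give the summand $i$ the bidegree $(p,q)=(i,n-i)$. The coface $d^j$ raises $p$ if $j\leq p$, and it raises $q$ otherwise. So the associated cochain complex is the total complex of a first quadrant double complex, with horizontal differential $\delta'=\sum_{j=0}^p(-1)^jd^j$.

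Set $h=(-1)^{p-1}s^{p-1}$ in bidegree $(p,q)$ for $p\geq1$, and $h=0$ for $p=0$. The codegeneracy $s^{p-1}$ sends the vertex $p$ to $p-1$, so $h$ has bidegree $(-1,0)$. The identities $s^pd^p=\id$ and $s^pd^j=d^js^{p-1}$ for $j<p$ give $h\delta'+\delta'h=\id$. The rows are exact, hence the total complex is acyclic for all $t$. The maps in the tower of partial totalizations therefore vanish on homotopy groups, and the limit is zero.
\end{proof}

\begin{Proposition}[Regular representation]\label{prop:regular}
Suppose that $b^\bullet$ is a cogroupoid in $\mathcal{B}$ and that $(b^\bullet,M^\bullet)$ is a cogroupoid in $\PP$. Then there is a morphism $W\to M$ of cosimplicial modules such that $W$ is cartesian and the fiber is induced.
\end{Proposition}

\begin{proof}
We work with space-valued functors on $\PP$. Let $h_b$ be the functor corepresented by $(b,0)$. For $L$ in $\PP_b$, the functor $h_L$ corepresented by $(b,L)$ is a retractive object over $h_b$, that is, a pointed object of the slice over $h_b$. Call a retractive object over $h_b$ \emph{linear} if it is of this form. By the Yoneda lemma, $L\mapsto h_L$ is an anti-equivalence onto the linear objects. It sends cofibers to fibers and sums to products. The pullback of $h_L$ along the map induced by $f\colon b\to b'$ is $h_{f_!L}$.

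Set $G_n=h_{b^n}$ and $E_n=h_{M^n}$. These are two groupoids, and $E_\bullet$ is retractive over $G_\bullet$. Their realizations $|G|$ and $|E|$ inherit this retraction. Define
\[
P_n=G_n\times_{|G|}|E|~,\qquad Q_n=|G|\times_{|E|}E_n~.
\]
We obtain a fiber sequence $Q_n\to E_n\to P_n$ of retractive objects over $G_n$, natural in $[n]$. It has two properties.
\begin{enumerate}
\item[(a)] For each $\alpha\colon[n]\to[m]$, the object $P_m$ is the pullback of $P_n$ along $G_m\to G_n$. This holds by definition.
\item[(b)] The object $Q_n$ is the product over $G_n$ of the pullbacks $v_i^*Q_0$, for $0\leq i\leq n$. Indeed, both groupoids are effective. So $Q_n$ is the $(n+1)$-fold fiber power of $Q_0$ over $|G|$, and $G_n$ is that of $G_0$.
\end{enumerate}
Compare the fiber sequence in degree $1$ with the pullback along $v_0$ of the fiber sequence in degree $0$. By (a), the comparison is an equivalence on the last terms. Together with (b), this gives
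\[
v_1^*Q_0\simeq\fib(Q_1\to v_0^*Q_0)\simeq\fib(E_1\to v_0^*E_0)~.
\]
The right-hand side is linear. Pulling back along the degeneracy $G_0\to G_1$ shows that $Q_0$ is linear. By (b), every $Q_n$ is linear, and $Q_\bullet$ is corepresented by an induced cosimplicial module $K$. The map $Q_\bullet\to E_\bullet$ comes from a morphism $M\to K$.

The cofiber of this morphism corepresents $\fib(Q_n\to E_n)$, which is the loop object of $P_n$ over $G_n$. By (a), this cofiber is cartesian. So $W=\fib(M\to K)$ is cartesian, and the fiber of $W\to M$ is the induced module $K[-1]$.
\end{proof}

\begin{Corollary}\label{cor:coreflection}
Under the same hypotheses, a morphism $W\to M$ with $W$ cartesian is universal among morphisms from cartesian modules to $M$ if and only if its fiber is induced.
\end{Corollary}

\begin{proof}
A morphism with induced fiber is universal by Lemma \ref{lem:orth}. Such a morphism exists by Proposition \ref{prop:regular}, and universal morphisms are unique.
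\end{proof}

\section{A rigidity theorem for groupoids of stable categories}

In this section, we consider groupoids $\E_\bullet$ in the category of stable categories and exact functors. An object $h$ of $\E_1$ has a source $sh$ and a target $th$ in $\E_0$. We write $1_X$ for the degenerate object of $\E_1$ on $X$.

\medskip

Under $\E_2\simeq\E_1\times_{\E_0}\E_1$, taken over the vertex $0$, an object of $\E_2$ is a triple $(h,k,g)$. Here $h$ and $k$ are its edges $01$ and $02$, and $g\colon sh\simeq sk$ is an equivalence. We call the edge $12$ its \emph{third edge}. The triple $\tau_h=(h,h,\id)$ is a degenerate simplex, with third edge $1_{th}$. So is $(1_{sh},h,\id)$, with third edge $h$.

\begin{theorem}[Rigidity]\label{thm:rigid}
Let $f\colon\E_\bullet\to\E'_\bullet$ be a morphism of such groupoids. Suppose that $f_0$ is an equivalence, that $\E_1$ is idempotent complete, and that $f_1$ induces equivalences on the spectra $\map(1_X,1_Y)$ for all $X$ and $Y$. Then $f$ is an equivalence.
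\end{theorem}

\begin{proof}
We identify $\E_0$ with $\E'_0$. By the groupoid condition, it suffices to show that $f_1$ is an equivalence.

\medskip

\emph{Step 1: $f_1$ is fully faithful.} For $h$ and $k$ in $\E_1$, let $\Theta(h,k)$ be the fiber of $\map(h,k)\to\map(sh,sk)$. Consider the fiber of the map $\map(\tau_h,\tau_k)\to\map(h,k)$ given by the edge $01$. The decomposition $[2]=\{0,1\}\cup\{0,2\}$ identifies it with $\Theta(h,k)$. The decomposition $[2]=\{0,1\}\cup\{1,2\}$ identifies it with $\Theta(1_{th},1_{tk})$. These identifications are natural in the groupoid. By hypothesis, $f$ induces an equivalence on $\Theta(1_{th},1_{tk})$. It thus induces one on $\Theta(h,k)$, and then on $\map(h,k)$.

\medskip

\emph{Step 2: the image.} Let $\mathcal{I}\subset\E'_1$ be the essential image of $f_1$. It contains the objects $1_X$. It is closed under extensions by Step 1, and under retracts since $\E_1$ is idempotent complete. If two edges of an object of $\E'_2$ lie in $\mathcal{I}$, then so does the remaining one. Indeed, two edges share one vertex, so the groupoid condition shows that this object comes from $\E_2$.

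\medskip

\emph{Step 3: $f_1$ is essentially surjective.} Let $h$ be in $\E'_1$, with source $X$. Set $k=h\oplus1_X$, which has source $X\oplus X$. Let $S\subset\pi_0\Aut(X\oplus X)$ be the set of those $g$ for which the third edge of $(k,k,g)$ lies in $\mathcal{I}$.

The set $S$ is closed under composition. Indeed, given $g$ and $g'$, consider the object of $\E'_3$ whose edges $01$, $02$, $03$ are three copies of $k$, with sources glued by $g$ and $g'$. Its edges $12$, $23$, $13$ are the third edges attached to $g$, $g'$ and $g'g$. Now apply Step 2 to its face $123$.

The set $S$ contains the triangular matrices $g$ with identities on the diagonal. Such a $g$ fixes the inclusion of one summand of $X\oplus X$, and it induces the identity on the cofiber. Let $k_1$ be the corresponding summand of $k$, and let $k_2$ be the other one. We get a cofiber sequence
\[
\tau_{k_1}\longrightarrow(k,k,g)\longrightarrow\tau_{k_2}
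\]
in $\E'_2$. So the third edge of $(k,k,g)$ is an extension of $1_{tk_2}$ by $1_{tk_1}$, and it lies in $\mathcal{I}$.

It follows that $S$ contains
\[
w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}
=\begin{pmatrix}1&-1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\1&1\end{pmatrix}
\begin{pmatrix}1&-1\\0&1\end{pmatrix}.
\]
Now $(k,k,w)\simeq(h,1_X,\id)\oplus(1_X,h,-\id)$. The automorphism $-\id$ of $h$ identifies the second summand with $(1_X,h,\id)$, whose third edge is $h$. So $h$ is a retract of an object of $\mathcal{I}$, and it lies in $\mathcal{I}$.
\end{proof}

\section{Effectivity and descent}

In this section, we prove Theorem \ref{C}. We apply Section 2 to the cocartesian fibration $\PP\to\PrL$ whose fiber over $\A$ is $\A$ itself.

\medskip

Let $\D^\bullet$ be a cosimplicial object of $\PrL$, with structure functors $\alpha_!$ and right adjoints $\alpha^*$. Its limit $\Tot\D^\bullet$ is the category of cartesian modules. Since $[0]$ is terminal, the evaluation $M\mapsto M^0$ on all cosimplicial modules has a right adjoint $\Triv$, given by
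\[
\Triv(X)^n=\sigma_n^*X~.
\]
Notice that $\Triv(X)^n\simeq\alpha^*\Triv(X)^m$ for every $\alpha\colon[n]\to[m]$.

\begin{lemma}\label{lem:comonadic}
The evaluation $\omega\colon\Tot\D^\bullet\to\D^0$ is comonadic.
\end{lemma}

\begin{proof}
The evaluation at $[n]$ is equivalent to $v_{0!}\omega$, so $\omega$ is conservative. For the same reason, an $\omega$-split cosimplicial object is split at each level $[n]$. Its levelwise limits are then preserved by all the functors $\alpha_!$, so they form a limit in $\Tot\D^\bullet$. We conclude by Theorem \ref{thm:BB}.
\end{proof}

\begin{lemma}\label{lem:rho}
Suppose that $\D^\bullet$ is a cogroupoid, and let $\rho$ be the right adjoint of $\omega\colon\Tot\D^\bullet\to\D^0$. Let $c\colon W\to\Triv(X)$ be a morphism with $W$ cartesian. Then $c^0$ exhibits $W$ as $\rho X$ if and only if the fiber of $c$ is induced.
\end{lemma}

\begin{proof}
The condition on $c^0$ says that $c$ is universal among morphisms from cartesian modules. By Corollary \ref{cor:coreflection}, it suffices to check that $(\D^\bullet,\Triv(X))$ is a cogroupoid in $\PP$.

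Write $M=\Triv(X)$. Let $[n]=S\cup S'$ with $S\cap S'=\{i\}$, and let $(\A,L)$ be in $\PP$. The space of maps $(\D^n,M^n)\to(\A,L)$ lies over $\Map(\D^n,\A)$. Its fiber at a functor with right adjoint $r$ is $\Map(M^n,rL)$. The base is the required pullback, because $\D^\bullet$ is a cogroupoid. The fiber is the required pullback as well: we have $\D^n\simeq\D^S\times_{\D^{\{i\}}}\D^{S'}$ along the right adjoints, and these send $M^n$ to $M^S$, $M^{\{i\}}$ and $M^{S'}$.
\end{proof}

We now allow any morphism $u\colon\N\to\Tot\D^\bullet$ in $\PrL$. We write $\omega\colon\N\to\D^0$ for its component at $[0]$, and $\rho$ for the right adjoint of $\omega$. For $X$ in $\D^0$, the counit $\omega\rho X\to X$ is adjoint to a morphism $c\colon u\rho X\to\Triv(X)$.

\begin{Definition}[Regular coaugmentation]
The functor $u$ is \emph{regular} if, for every $X$, the fiber $F$ of $c$ satisfies $v_{0!}F^0\oplus v_{1!}F^0\simeq F^1$ via its structure maps.
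\end{Definition}

The functor $u$ determines a morphism $\Cech(\omega)\to\D^\bullet$. In degree $1$, its right adjoint is
\[
\Gamma\colon\D^1\longrightarrow\D^0\times_\N\D^0~,\qquad Z\longmapsto(v_0^*Z,v_1^*Z)~.
\]

\begin{lemma}\label{lem:gamma}
The functor $u$ is regular if and only if $\map(\sigma^*X,Z')\to\map(\Gamma\sigma^*X,\Gamma Z')$ is an equivalence for all $X$ in $\D^0$ and all $Z'$ in $\D^1$.
\end{lemma}

\begin{proof}
Let $e\simeq v_{0!}\omega\simeq v_{1!}\omega$ be the component of $u$ at $[1]$, and let $r$ be its right adjoint. For $Z$ and $Z'$ in $\D^1$, the spectrum $\map(\Gamma Z,\Gamma Z')$ is the pullback of the two spectra $\map(v_i^*Z,v_i^*Z')$ over $\map(rZ,rZ')$. By adjunction, it agrees with $\map(Z,Z')$ for all $Z'$ if and only if the square of counits on the left is a pushout:
\[
\begin{tikzcd}
erZ\arrow[r]\arrow[d]&v_{0!}v_0^*Z\arrow[d]
&&W^1\arrow[r]\arrow[d]&v_{0!}X\arrow[d]\\
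v_{1!}v_1^*Z\arrow[r]&Z~,
&&v_{1!}X\arrow[r]&\sigma^*X~.
\end{tikzcd}
\]
Here the arrow $erZ\to v_{i!}v_i^*Z$ is the image under $v_{i!}$ of the map $\omega rZ\to v_i^*Z$ adjoint to the counit of $e$.

Take $Z=\sigma^*X$, so that $v_i^*Z\simeq X$, and set $W=u\rho X$. For either value of $i$, the map $c^1\colon W^1\simeq v_{i!}W^0\to Z$ is adjoint to $c^0$, which is a counit for $\omega$. So $c^1$ is a counit for $e$. The square on the left is therefore the square on the right, which is given by $c$ and by the structure maps. The maps from $W^1$ to its three other corners have fibers $v_{0!}F^0$, $v_{1!}F^0$ and $F^1$. So it is a pushout exactly when $v_{0!}F^0\oplus v_{1!}F^0\to F^1$ is an equivalence.
\end{proof}

\begin{theorem}\label{thm:effective}
The following holds in $\PrL$.
\begin{enumerate}
\item Every cogroupoid is effective.
\item Let $\omega\colon\N\to\D$ be a morphism, and consider $u\colon\N\to\N'=\Tot\Cech(\omega)$. Let $\rho$ and $\rho'$ be the right adjoints of $\N\to\D$ and $\N'\to\D$. Then $u\rho\to\rho'$ is an equivalence. The functor $u$ is an equivalence if and only if $\omega$ is comonadic.
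\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\D^\bullet$ be a cogroupoid, and let $\omega\colon\Tot\D^\bullet\to\D^0$ be the evaluation. Passing to right adjoints in $\Cech(\omega)\to\D^\bullet$, we get a morphism of groupoids of stable categories. It is the identity in degree $0$ and $\Gamma$ in degree $1$, and the degenerate objects of $\D^1$ are the $\sigma^*X$. By Lemma \ref{lem:rho}, the identity of $\Tot\D^\bullet$ is regular. By Lemma \ref{lem:gamma}, the functor $\Gamma$ is fully faithful on degenerate objects. Presentable categories are idempotent complete, so Theorem \ref{thm:rigid} applies.

\medskip

(2) For $\D^\bullet=\Cech(\omega)$, the functor $\Gamma$ attached to $u$ is an equivalence. So $u$ is regular by Lemma \ref{lem:gamma}. The identity of $\N'$ is regular by Lemma \ref{lem:rho}. Let $Y$ be the cofiber of $u\rho X\to\rho'X$. It is cartesian, so each map $v_{i!}Y^0\to Y^1$ is an equivalence.

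The map $u\rho X\to\rho'X$ lies over $\Triv(X)$, so $Y$ is also the cofiber of the induced map between the two fibers. By regularity, $v_{0!}Y^0\oplus v_{1!}Y^0\to Y^1$ is an equivalence. Hence $v_{0!}Y^0\simeq0$. Applying $\sigma_!$ gives $Y^0\simeq0$, and so $Y\simeq0$. The last assertion now follows from Lemma \ref{lem:comonadic} and Theorem \ref{thm:BB}.
\end{proof}

\section{Cogroupoids of algebras and corings}

In this section, we determine which cogroupoids of categories come from algebras, and we deduce Theorems \ref{A} and \ref{B}. By Theorem \ref{thm:morita}, the functor $A\mapsto\Mod_A$ preserves pushouts. It identifies cogroupoids in $\Alg$ with those cogroupoids in $\PrL_\V^*$ whose terms lie in its image.

\begin{lemma}\label{lem:adjointable}
Let $R^\bullet$ be a cogroupoid in $\Alg$ with $R^0=B$. Then $\omega\colon\Tot\Mod_{R^\bullet}\to\Mod_B$ is adjointable.
\end{lemma}

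\begin{proof}
Colimits of cosimplicial modules and the action of $\V$ on them are computed levelwise. These operations preserve cartesian modules and induced modules. They commute with $\Triv$, which is given by restrictions of scalars. They therefore preserve the condition of Lemma \ref{lem:rho}, and so they commute with $\rho$.
\end{proof}

\begin{lemma}\label{lem:affine}
Let $\omega\colon\N\to\Mod_B$ be an adjointable morphism in $\PrL_\V^*$. Then every term of $\Cech(\omega)$ is the category of modules over an algebra.
\end{lemma}

\begin{proof}
The category $\Cech^n(\omega)$ is the fiber power $\Mod_B\times_\N\cdots\times_\N\Mod_B$ along $\rho$. The right adjoint of $\V\to\Cech^n(\omega)$ is the first projection, followed by the forgetful functor to $\V$. By Theorem \ref{thm:morita}, it suffices to show that this projection is conservative, preserves colimits and commutes with $-\otimes v$.

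The composite of $\rho$ with the right adjoint of $\V\to\N$ is the forgetful functor $\Mod_B\to\V$. So $\rho$ is conservative, and hence so is the projection. Since $\rho$ preserves colimits, colimits in the fiber power are computed factorwise. The right adjoint of $-\otimes v$ commutes with the right adjoint of any linear functor, so it is computed factorwise. Since $\rho$ commutes with $-\otimes v$, the functor $-\otimes v$ is then computed factorwise as well, see \cite[4.7.4.18]{HA}.
\end{proof}

\begin{theorem}\label{thm:cogroupoids}
The category of cogroupoids $R^\bullet$ in $\Alg$ with $R^0=B$ is equivalent to the category of pointed $B$-corings. If $R^\bullet$ corresponds to $C$, then
\[
\Tot\Mod_{R^\bullet}\simeq\Comod_C\qquad\text{and}\qquad\Mod_{R^\bullet}\simeq\Cech(\Comod_C\to\Mod_B)~.
\]
\end{theorem}

\begin{proof}
Consider the adjunction $\Cech\dashv\Tot$ in $\PrL_\V^*$, over $\Mod_B$. Its unit and counit are computed in $\PrL$. By Theorem \ref{thm:effective} and Lemma \ref{lem:comonadic}, it restricts to an equivalence between the comonadic functors and all the cogroupoids. By Lemmas \ref{lem:adjointable} and \ref{lem:affine}, the adjointable comonadic functors correspond to the cogroupoids of algebras. By Theorem \ref{thm:formal}, an adjointable comonadic functor to $\Mod_B$ is the same as a coring $C$. A lift of the free module functor $\V\to\Mod_B$ to $\Comod_C$ is the same as a morphism $B\otimes B\to C$.
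\end{proof}

\begin{Definition}[The group $\GL_C$]
Let $C$ be a coaugmented coalgebra. Let $\iota\colon\V\to\Comod_C$ be the trivial comodule functor, and let $\omega$ be the forgetful functor. For an algebra $A$, we set
\[
\GL_C(A)=\fib\big(\Aut(A\otimes\omega)\longrightarrow\Aut(A\otimes\omega\iota)\big)~.
\]
Here the automorphisms are those of $\V$-linear functors with values in $\Mod_A$.
\end{Definition}

This agrees with the description given in the introduction. Indeed, the adjunctions give
\[
\End(A\otimes\omega)\simeq\Map(\omega,A\otimes\omega)\simeq\Map(\omega\rho,A\otimes-)\simeq\Map_\V(C,A)~.
\]
A map $\varphi\colon C\to A$ acts on $A\otimes X$ by the coaction of $X$, followed by $\varphi$ and by the product of $A$. So composition, in diagrammatic order, is convolution. Restriction along $\iota$ is precomposition with the coaugmentation. Hence $\GL_C(A)$ is the union of the components of $\Map_{\one/}(C,A)\simeq\Map(\overline{C},A)$ which are invertible for convolution.

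\begin{theorem}\label{thm:cogroups}
The category of cogroups in $\Alg$ is equivalent to the category of coaugmented coalgebras in $\V$. Let $R$ be the cogroup which corresponds to $C$.
\begin{enumerate}
\item It corepresents the group-valued functor $\GL_C$. In particular, there is an epimorphism of algebras $T(\overline{C})\to R$ from the free algebra on $\overline{C}$.
\item Its augmentation ideal is the free left module $R\otimes\overline{C}$. In particular, $\one\otimes_R\one\simeq\one\oplus\overline{C}[1]$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence is the case $B=\one$ of Theorem \ref{thm:cogroupoids}.

(1) The object $\V$ is initial in $\PrL_\V^*$, and $\Mod_{R^\bullet}$ is the conerve of $\Comod_C\to\V$. By Theorem \ref{thm:morita}, the group $\Map_\Alg(R,A)$ is thus the loop group of $\Map_{\PrL_\V^*}(\Comod_C,\Mod_A)$ at the point $A\otimes\omega$. This loop group is $\GL_C(A)$. It is a union of components of $\Map_\Alg(T(\overline{C}),A)$, naturally in $A$, which gives the epimorphism.

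(2) Let $F$ be the fiber of $\rho\one\to\Triv(\one)$. We have $F^0\simeq\overline{C}$, and $F^1\simeq v_{0!}F^0\oplus v_{1!}F^0$ by Lemma \ref{lem:rho}. Consider the cofiber sequence of left $R$-modules $F^1\to v_{1!}C\to\one$. Taking the cofiber of its first two terms by $v_{1!}\overline{C}$ gives a cofiber sequence $R\otimes\overline{C}\to R\to\one$. The last formula follows by applying $\one\otimes_R-$.
\end{proof}

\begin{theorem}\label{thm:sweedler}
Under the equivalence of Theorem \ref{thm:cogroupoids}, the \v{C}ech conerve of a morphism of algebras $f\colon A\to B$ corresponds to the Sweedler coring $B\otimes_AB$, naturally in $f$. In particular, the suspension of an augmented algebra $A$ corresponds to $\mathrm{B}A$.
\end{theorem}

\begin{proof}
Let $C$ be the coring of $\Cech(f)$. We have $\Mod_{\Cech(f)}\simeq\Cech(f_!)$, where $f_!$ is the extension of scalars. By Theorem \ref{thm:formal}, the functor $u\colon\Mod_A\to\Tot\Cech(f_!)\simeq\Comod_C$ gives a natural morphism of pointed corings $B\otimes_AB\to C$. Its underlying map is the image of $u\rho\to\rho'$ under the forgetful functor. This is an equivalence by Theorem \ref{thm:effective}.
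\end{proof}

\begin{Remark}\label{rem:En}
Let $n\geq2$, and let $\mathbb{S}$ be the sphere spectrum. The ring $\mathbb{S}\times\mathbb{S}$ is \'etale over $\mathbb{S}$. So, on $\mathbb{E}_n$-ring spectra, it corepresents the set of idempotents of $\pi_0A$, see \cite[Section 7.5]{HA}. This set is a group for the law $e+e'-2ee'$. We get a non-trivial cogroup whose cotangent complex vanishes. Hence Theorem \ref{A} has no analogue for $\mathbb{E}_n$-algebras.
\end{Remark}

\section{Applications: suspensions, completions and small categories}

\subsection{Recognition of suspensions}
By Theorem \ref{thm:sweedler}, the Bar--Cobar adjunction is the adjunction $\Sigma\dashv\Tot$ between augmented algebras and cogroups. Here the Cobar construction of $C$ is the endomorphism algebra of $\one$ in $\Comod_C$. In particular, a cogroup is a suspension if and only if its coalgebra is a Bar construction.

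\begin{Example}
Let $\V$ be the derived category of a field $k$, and let $E$ be a finite dimensional algebra, not necessarily unital. Take $C=k\oplus E^*$. Then $\GL_C(A)$ is the group of units of the form $1+x$, with $x$ in $E\otimes A$. The algebra $E=M_n(k)$ gives $\GL_n$. By Theorem \ref{thm:cogroups}, the space of natural homomorphisms $\GL_n\to\GL_m$ on dg algebras is the set of non-unital algebra morphisms $M_n(k)\to M_m(k)$. It is a single point when $m<n$.

The cogroup $\GL_1$ is not a suspension. Indeed, its coalgebra is spanned by two group-like elements, so its Cobar construction is $k$. Any morphism $\mathrm{B}A\to C$ then factors through $\mathrm{B}k=k$.
\end{Example}

\begin{Corollary}
Let $X$ be a cogroup in pointed connected spaces. Then $\Sigma^{-1}\Sigma^\infty X$ is the reduced part of a coaugmented coalgebra $C$ in spectra, and the ring spectrum $\Sigma^\infty_+\Omega X$ corepresents $\GL_C$.
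\end{Corollary}

\begin{proof}
The functor $X\mapsto\Sigma^\infty_+\Omega X$ from pointed connected spaces to ring spectra preserves colimits. So $R=\Sigma^\infty_+\Omega X$ is a cogroup. Since $\mathbb{S}\otimes_R\mathbb{S}\simeq\Sigma^\infty_+X$, the result follows from Theorem \ref{thm:cogroups}.
\end{proof}

\subsection{Nilpotent completions}
For a morphism of ordinary rings $A\to B$, the two maps $B\rightrightarrows B\sqcup_AB$ and the two maps $B\rightrightarrows B\otimes_AB$ have the same equalizer. This is the classical description of dominions, see \cite{Silver}. The next result is its derived form.

\begin{theorem}
For every morphism $f\colon A\to B$ in $\Alg$, there is an equivalence in $\V$, under $A$,
\[
\Tot\big(B^{\sqcup_A(\bullet+1)}\big)\simeq\Tot\big(B^{\otimes_A(\bullet+1)}\big)~.
\]
So $A$ is the limit of the \v{C}ech conerve of $f$ if and only if it is $B$-nilpotent complete.
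\end{theorem}

\begin{proof}
Let $u\colon\Mod_A\to\N'=\Tot\Mod_{\Cech(f)}$ be the canonical functor, with right adjoint $r$. By Theorem \ref{thm:morita}, taking endomorphisms of the distinguished object preserves limits. So the left-hand side is $\End(uA)\simeq ruA$.

Consider the coaugmented cosimplicial $A$-module $A\to B^{\otimes_A(\bullet+1)}$. It is split after extension of scalars to $B$. By Lemma \ref{lem:comonadic}, its image under $u$ is a limit diagram. Hence $ruA\simeq\Tot ru(B^{\otimes_A(\bullet+1)})$. Each term $B^{\otimes_A(n+1)}$ is of the form $f^*X$ for a $B$-module $X$. By Theorem \ref{thm:effective}, we have $uf^*X\simeq\rho'X$, and $r\rho'X\simeq f^*X$. So the unit $f^*X\to ruf^*X$ is an equivalence.
\end{proof}

For example, the free products of copies of $H\mathbb{F}_p$ in ring spectra form a cosimplicial resolution of the $p$-complete sphere.

\subsection{Small stable categories}

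\begin{theorem}
Every groupoid $\E_\bullet$ in the category of small idempotent complete stable categories and exact functors is effective.
\end{theorem}

\begin{proof}
Let $q\colon\E_0\to\N$ be the functor to the colimit. By Theorem \ref{thm:rigid}, it suffices to show that $\E_1\to\E_0\times_\N\E_0$ is fully faithful on degenerate objects.

We apply Section 2 with $\mathcal{B}$ the opposite of the category of small idempotent complete stable categories. The fiber of $\PP$ over $\A$ is $\Fun^{\mathrm{ex}}(\A,\Sp)^{\mathrm{op}}$, and the transition functors are restrictions. Cartesian modules over $\E_\bullet$ are then exact functors $\N\to\Sp$.

Fix $X$ in $\E_0$, and let $X_n$ in $\E_n$ be its degeneracies. The functors $M^n=\map(X_n,-)$ form a cosimplicial module. It is a cogroupoid in $\PP$, because mapping spectra in a pullback of categories are pullbacks. Since $M^n$ is the left Kan extension of $M^0$ along the degeneracy, we have $\Map(W',M)\simeq\Omega^\infty W'^0(X)$ for every cosimplicial module $W'$. By the Yoneda lemma, the universal cartesian module over $M$ is therefore $W=\map_\N(qX,-)$, with the morphism induced by $q$. By Corollary \ref{cor:coreflection}, the fiber of $W\to M$ is induced. In degree $1$, this says that
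\[
\map(1_X,h)\longrightarrow\map(X,sh)\times_{\map_\N(qX,\,qsh)}\map(X,th)
\]
is an equivalence for every $h$ in $\E_1$, which is what we needed.
\end{proof}

\begin{Remark}
Idempotent completeness cannot be dropped. Let $k\neq\mathbb{F}_2$ be a field, and let $\E_n$ be the stable category of perfect complexes over $k$ equipped with $n$ automorphisms of determinant one. This is a groupoid. It is not effective, since $\E_0$ is idempotent complete and $\E_1$ is not. Its idempotent completion contains all automorphisms, in accordance with the fact that $\mathrm{SL}_n$ has no noncommutative counterpart.
\end{Remark}

\end{document}
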